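\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rp}[1]{\mathbb{RP}^{#1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CM}{\mathbf{M}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Mat}{\operatorname{Mat}_2}

\begin{document}

\title[Direct Deformations of Real Schl\"afli Sixes]{Direct Deformations of Real Schl\"afli Six-Line Configurations in $\Rp3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finashin and Zabun found the deformation types of six disjoint real lines on a non-singular cubic surface by eliminating all other entries from the Mazurovski\u\i{} list of configurations of six skew lines. We prove their theorem by constructing the deformations, with no use of a classification of lines or points. In three of the four cases it suffices to rotate two of the six lines, and the Cauchy--Schwarz inequality keeps these two apart. In the icosahedral case we interpolate linearly between two quadratic forms.
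\end{abstract}

\maketitle

\begin{flushright}
\begin{minipage}{80mm}\footnotesize
\textit{But is it possible to weave together skew lines which are situated in some clever way with respect to one another?}

\medskip
\textbf{Julia Viro and Oleg Viro}, \textit{Configurations of skew lines}
\end{minipage}
\end{flushright}

\section{Introduction}

\subsection{The four kinds of real Schl\"afli sixes}\label{kinds}
A \emph{real Schl\"afli six} is a set $\cL=\{L_1,\dots,L_6\}$ of pairwise disjoint real lines on a non-singular real cubic surface. Contracting these lines produces six points $\cP=\{p_1,\dots,p_6\}\subset\Rp2$, no three on a line and not all on a conic. Conversely, any real basis of the cubic forms vanishing on $\cP$ embeds the blown-up plane in $\mathbb P^3$, and the exceptional curves then form $\cL$, up to a real projective transformation (see \cite[V.4]{H}).

The \emph{inseparability graph} $\Gamma_\cP$ has vertex set $\cP$. Two points are adjacent in it if one of the two projective segments between them avoids every line through two of the other four points. Segre \cite{Se} divided real Schl\"afli sixes into four kinds, which are named in \cite{FZ} after this graph: $\cL$ is \emph{hexagonal}, \emph{bipartite}, \emph{tripartite} or \emph{icosahedral} if $\Gamma_\cP$ has respectively $1$, $2$, $3$ or $6$ connected components (cf.\ \cite[\S1.1]{FZ7}). For us this is only a definition. That no other number occurs will come out of the proof.

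\subsection{The main result}
A \emph{deformation} is a continuous motion of lines in $\Rp3$ during which they stay pairwise disjoint. A \emph{mirror partner} of a configuration is its image under a projective transformation that reverses orientation.

Take two oriented skew lines with negative linking number, and on each of them number $n$ points consecutively. For $\sigma\in S_n$, written as the word $\sigma(1)\dots\sigma(n)$, the \emph{join} $J(\sigma)$ consists of the $n$ lines connecting the $i$th point of the first line with the $\sigma(i)$th point of the second. We also need the six-line configuration $\CM$ of Mazurovski\u\i{} \cite{Maz}, which is drawn in \cite[Figure~3]{FZ}; see Subsection~\ref{sectionM}.

\begin{theorem}[Finashin--Zabun \cite{FZ}]\label{main}
Every real Schl\"afli six $\cL$ admits a deformation to
\begin{enumerate}
\item $J(123456)$ or its mirror partner $J(654321)$, in the hexagonal case;
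\item $J(123654)$, in the bipartite case;
\item $J(214365)$ or its mirror partner $J(563412)$, in the tripartite case;
\item $\CM$ or its mirror partner $\overline{\CM}$, in the icosahedral case.
\end{enumerate}
\end{theorem}

The proof in \cite{FZ}, the only earlier one that we know, works by elimination. It starts from the classifications of five skew lines by Viro (see \cite{VV}) and of six skew lines by Mazurovski\u\i{} \cite{Maz}. A theorem of Segre on the five-line subsets of $\cL$, together with a table of invariants, leaves five of the eleven types. The superfluous type is then excluded by a degeneration to a nodal cubic and a further result of \cite{Maz}.

None of these results is used below. Besides linear algebra, we need only the blow-up model recalled above and the crossing signs of the diagram that defines $\CM$.

\subsection{Scheme of proof}
Suppose that $\Gamma_\cP$ has an edge. Then we can send two points of $\cP$ to infinity so that one of the other four lies inside the triangle formed by the remaining three. In this position, rotating the two corresponding lines turns $\cL$ into a join whose permutation fixes $1,3,5$. The three joins of Theorem~\ref{main} correspond to the three conjugacy classes of permutations of $2,4,6$. If $\Gamma_\cP$ has no edges, then $\cL$ has the same linking indices as $\CM$, and a convexity argument connects it with $\CM$ or $\overline{\CM}$.

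Several ideas are borrowed. The chirality graph, its computation by a pair of conics, and its relation to $\Gamma_\cP$ come from \cite[\S4.1]{FZ}, where the relation is read off four pictures; we prove what we need in Lemma~\ref{components}. The rotation is the one that turns a spindle into a join \cite[\S2.2]{FZ}, here performed with respect to two different axes at once. Writing skew lines as graphs of matrices is standard (see, e.g., \cite[\S2.1]{FM}). Interpolation of squared edge lengths is a classical device for Euclidean simplices, and the parity argument of Lemma~\ref{signature} is the familiar reason why a pentagon is not a comparability graph.

\section{Preliminaries}

\subsection{Coarse equivalence and the chirality graph}
Two configurations are \emph{coarsely equivalent} if one can be deformed to the other or to its mirror partner. Since $GL_4^+(\R)$ is connected, projectively equivalent configurations are coarsely equivalent.

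For skew lines $L=\langle u,v\rangle$ and $L'=\langle u',v'\rangle$, oriented by the indicated vectors of $\R^4$, put $\lk(L,L')=\sgn\det(u,v,u',v')$. Viro's \emph{triple linking index}
\[
\lk(L,L',L'')=\lk(L,L')\,\lk(L,L'')\,\lk(L',L'')
\]
does not depend on the orientations. It is constant under deformations and changes sign in a mirror. We call four skew lines a \emph{chiral quadruple} if their four triple indices are equal. The \emph{chirality graph} $\Gamma_\cL$ of a configuration $\cL$ of six skew lines has vertex set $\cL$, two lines being adjacent if the other four form a chiral quadruple. Coarsely equivalent configurations have isomorphic chirality graphs.

\subsection{Join configurations}\label{joins}
Parametrize two skew lines by
\[
P_x=(x,1,0,0),\quad P_\infty=(1,0,0,0),\qquad Q_y=(0,0,y,1),\quad Q_\infty=(0,0,1,0).
\]
Since $\det(P_x,Q_y,P_{x'},Q_{y'})=-(x-x')(y-y')$, the index of three lines of a join records whether they meet the two transversals in the same cyclic order. Hence \emph{a quadruple in a join is chiral if and only if its cyclic orders on the two transversals are equal or opposite.}

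Rotating the word $\sigma$, or adding a constant to its letters modulo $n$, only changes where the numbering starts on a transversal. We call these operations \emph{shifts}. Reading the word backwards gives a mirror partner.

\begin{lemma}\label{three}
If $\sigma\in S_6$ fixes $1,3,5$, then $J(\sigma)$ can be deformed to $J(123456)$, $J(123654)$ or $J(214365)$. The chirality graphs of these joins have respectively $1$, $2$ and $3$ components. The join $J(123654)$ can be deformed to its mirror partner.
\end{lemma}

\begin{proof}
The three transpositions of $2,4,6$ are conjugate to $123654$ by powers of the shift $i\mapsto i+2$. The two $3$-cycles, $143652$ and $163254$, are shifts of $214365$. The reversed word $456321$ is a shift of $123654$.

The graph of $J(123456)$ is complete. Split the other two words into blocks as $123|654$ and $21|43|65$. Deleting two letters of one block leaves a word ordered like $1234$, $1432$ or $2143$, which is chiral. Deleting letters of different blocks leaves $1243$, $1324$ or $2134$, which is not. So the components are the blocks.
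\end{proof}

\subsection{The configuration $\CM$}\label{sectionM}
All that we use about $\CM$ is that its lines can be labeled $L_\infty$ and $L_i$, $i\in\Z/5$, so that
\begin{equation}\label{pentagon}
\lk(L_i,L_{i+1},L_\infty)=1,\qquad \lk(L_i,L_{i+2},L_\infty)=-1\qquad\text{for all } i.
\end{equation}
This merely records the crossing signs of its diagram. The matrix of these signs is printed in \cite[Remark~3.4]{BG}; cf.\ also the entry for $\CM$ in \cite[Figure~6]{FZ}.

Let $e_i$, $i\in\Z/5$, be the standard basis of $\R^5$, and let $H$ be the $4$-dimensional subspace spanned by the differences $e_i-e_j$.

\begin{lemma}\label{signature}
A quadratic form $q$ on $H$ such that $q(e_{i+1}-e_i)>0>q(e_{i+2}-e_i)$ for all $i$ has signature $(2,2)$.
\end{lemma}

\begin{proof}
If $q$ has at most one positive square, then $q=\tau^2-\|\cdot\|^2$ for a linear form $\tau$ and a seminorm $\|\cdot\|$. The set $\{q>0\}$ is then the union of the two convex cones $\{\pm\tau>\|\cdot\|\}$. As five is odd, two consecutive vectors $e_{i+1}-e_i$ and $e_{i+2}-e_{i+1}$ lie in the same cone. So does their sum $e_{i+2}-e_i$, a contradiction. Thus $q$ has at least two positive squares. After the relabeling $i\mapsto 2i$, the same argument applies to $-q$.
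\end{proof}

\begin{proposition}\label{M}
Any configuration $\cL$ of six skew lines without chiral quadruples is coarsely equivalent to $\CM$.
\end{proposition}

\begin{proof}
Choose coordinates in which one of the lines is $L_\infty=0\oplus\R^2$. The others are the graphs $L_i=\{(v,X_iv)\}$ of five matrices in the space $\Mat$ of real $2\times2$ matrices, and we may assume that $X_0=0$. Two graphs are skew if and only if $\det(X_i-X_j)\ne0$. With the obvious orientations,
\[
\lk(L_i,L_\infty)=1,\qquad \lk(L_i,L_j)=\sgn\det(X_i-X_j).
\]
Color the edges of the complete graph on the five indices by these signs. A monochromatic triangle would form a chiral quadruple with $L_\infty$, and three edges of one color at a vertex would force such a triangle. So each vertex has two edges of each color, the positive edges form a $5$-cycle, and we can number the lines so that \eqref{pentagon} holds.

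Define a linear map $f_X\colon H\to\Mat$ by $f_X(e_i-e_0)=X_i$. The determinant is a quadratic form of signature $(2,2)$ on $\Mat$, and $q_X=\det\circ f_X$ satisfies the inequalities of Lemma~\ref{signature}. In particular, $q_X$ is non-degenerate, so $f_X$ is an isomorphism. In the same way $\CM$ gives matrices $Y_i$, an isomorphism $f_Y$ and a form $q_Y$.

We may assume that $f_Yf_X^{-1}$ preserves the orientation of $\Mat$. Otherwise replace $Y_i$ by $DY_{2i}$, where $D=\diag(1,-1)$. The new matrices describe a mirror partner of $\CM$, again labeled as in \eqref{pentagon}. The orientation of $f_Y$ is reversed, because $Z\mapsto DZ$ has determinant $1$ and $i\mapsto2i$ is an odd permutation.

The forms $q_t=(1-t)q_X+tq_Y$, $0\le t\le1$, satisfy the inequalities of Lemma~\ref{signature}, so they all have signature $(2,2)$. Forms of this signature make up one $GL(H)$-orbit, over which the isomorphisms $f\colon H\to\Mat$ form a fiber bundle via $f\mapsto\det\circ f$. Lift the path $q_t$ to a path $f_t$ with $f_0=f_X$. Since $q_t(e_i-e_j)\neq0$ for $i\neq j$, the graphs of the matrices $f_t(e_i-e_0)$, together with $L_\infty$, give a deformation of $\cL$.

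Finally, $f_Yf_1^{-1}$ preserves both the form $\det$ and the orientation of $\Mat$. A linear map preserving $\det$ either keeps or swaps the two rulings of the quadric $\det=0$. Accordingly it is $Z\mapsto UZV$ or $Z\mapsto UZ^{T}V$, with $\det U\det V=1$, and the second type reverses orientation. Hence $Y_i=Uf_1(e_i-e_0)V$, and the projective transformation $\diag(V^{-1},U)$ takes the end of our deformation to the configuration given by the $Y_i$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{Equations of the six lines}\label{coordinates}
Let $\cL$ be a real Schl\"afli six. Pick any two points of $\cP$, call them $p_5$ and $p_6$, and choose coordinates $(x:y:z)$ in which
\[
p_5=(1:0:0),\qquad p_6=(0:1:0),\qquad p_i=(x_i:y_i:1)\quad(i\le4).
\]
In the affine plane $z=1$, lines through $p_5$ are horizontal and lines through $p_6$ are vertical. So the $x_i$ are distinct, and so are the $y_i$.

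Let $A=0$ and $B=0$ be the conics through $\cP\smallsetminus\{p_6\}$ and $\cP\smallsetminus\{p_5\}$, normalized by $A(0,1,0)=B(1,0,0)=1$. Then
\[
A=x(ay+a'z)+F(y,z),\qquad B=y(bx+b'z)+G(x,z),
\]
with $F(y,0)=y^2$ and $G(x,0)=x^2$. These conics are irreducible and distinct, so the four cubics $xA$, $zA$, $yB$, $zB$ are linearly independent. They vanish on $\cP$, and we may therefore assume that the surface is the image of $(xA:zA:yB:zB)$. The line $L_i$ is the image of the linear part of this map at $p_i$, which gives
\begin{equation}\label{lines}
\begin{gathered}
L_i=\langle P_{x_i},Q_{y_i}\rangle\quad(i\le4),\\
L_5=\{(ay+a'z:0:y:z)\},\qquad L_6=\{(x:z:bx+b'z:0)\}.
\end{gathered}
\end{equation}

\subsection{Comparison of the two graphs}

\begin{lemma}\label{components}
Under the bijection $p_i\leftrightarrow L_i$, the graphs $\Gamma_\cP$ and $\Gamma_\cL$ have the same connected components.
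\end{lemma}

\begin{proof}
We show that two vertices adjacent in either graph are connected in the other. Give them the numbers $5$ and $6$, and number the rest so that $x_1<x_2<x_3<x_4$. Let $\pi\in S_4$ be the word ordered like $y_1,y_2,y_3,y_4$. By \eqref{lines} and Subsection~\ref{joins}, $L_5$ and $L_6$ are adjacent if and only if $\pi$ is a rotation of $1234$ or $4321$. The points $p_5$ and $p_6$ are adjacent if and only if the slopes of all six lines $p_ip_j$, $i<j\le4$, have the same sign, that is, $\pi=1234$ or $4321$. So edges of $\Gamma_\cP$ are edges of $\Gamma_\cL$.

For the converse we may change the signs of $x$ and $y$, which leaves only two words to consider (Figure~\ref{paths}).

If $\pi=2341$, the lines through pairs of $p_1,p_2,p_3$ have positive slope and contain points above and to the left of $p_4$. So they miss the quadrant $\{x\ge x_4,\ y\le y_4\}$, as do the horizontal and vertical lines through $p_1,p_2,p_3$. The two sides of this quadrant form a path $p_5p_4p_6$ in $\Gamma_\cP$.

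If $\pi=3412$, the line $p_3p_4$ and the horizontal and vertical lines through $p_3,p_4$ likewise miss the quadrant $\{x\le x_2,\ y\ge y_1\}$. So $p_1p_2$ is an edge. The ray going left from $p_1$ also lies in this quadrant, and the lines $p_2p_3$, $p_2p_4$, $p_2p_6$ cross the level $y=y_1$ at points with $x\ge x_2$. So $p_5p_1$ is an edge. Symmetrically, the ray going up from $p_2$ is an edge $p_2p_6$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.5]
\begin{scope}
\fill[black!10] (4,1) rectangle (5.6,-0.4);
\draw[thick,->] (4,1)--(5.6,1) node[right]{$p_5$};
\draw[thick,->] (4,1)--(4,-0.4) node[below]{$p_6$};
\fill (1,2) circle (3pt) node[above left]{$p_1$};
\fill (2,3.3) circle (3pt) node[above left]{$p_2$};
\fill (3,4) circle (3pt) node[above]{$p_3$};
\fill (4,1) circle (3pt) node[left]{$p_4$};
\end{scope}
\begin{scope}[xshift=11.5cm,yshift=-1cm]
\fill[black!10] (-0.6,3) rectangle (2,5.4);
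\draw[thick,<->] (-0.6,3) node[left]{$p_5$}--(1,3)--(2,4)--(2,5.4) node[above]{$p_6$};
\fill (1,3) circle (3pt) node[below]{$p_1$};
\fill (2,4) circle (3pt) node[right]{$p_2$};
\fill (3,1) circle (3pt) node[right]{$p_3$};
\fill (4,2.2) circle (3pt) node[right]{$p_4$};
\end{scope}
\end{tikzpicture}
\caption{Paths from $p_5$ to $p_6$ for $\pi=2341$ and $\pi=3412$}
\label{paths}
\end{figure}

\subsection{Deformation to a join}

\begin{lemma}\label{triangle}
If $\Gamma_\cP$ has an edge, then $\cP$ can be numbered so that $p_4$ lies inside the triangle $p_1p_2p_3$ in the affine plane complementary to the line $p_5p_6$.
\end{lemma}

\begin{proof}
Start with a numbering in which $p_5p_6$ is an edge. Represent the points by vectors $v_i\in\R^3$ so that this edge consists of the non-negative combinations of $v_5$ and $v_6$, and write $[ijk]=\det(v_i,v_j,v_k)$. Then $[ij5]$ and $[ij6]$ have the same sign for $i<j\le4$.

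Send the line $p_1p_5$ to infinity, so that the other four points become $v_k/[15k]$. By Cramer's rule they satisfy an affine dependence whose four coefficients have the product
\[
[234][236][246][346]\cdot[152][153][154][156].
\]
For the line $p_1p_6$ the corresponding product is
\[
[234][235][245][345]\cdot[162][163][164][165].
\]
Corresponding factors have equal signs, except for the last ones. So one of the products is negative. In that dependence three coefficients have one sign and the fourth has the other, which means that one point lies inside the triangle formed by the other three. It remains to renumber the points.
\end{proof}

\begin{proposition}\label{tojoin}
If $\Gamma_\cP$ has an edge, then $\cL$ is coarsely equivalent to a join $J(\sigma)$ such that $\sigma$ fixes $1,3,5$.
\end{proposition}

\begin{proof}
Number $\cP$ as in Lemma~\ref{triangle}, and use the coordinates of Subsection~\ref{coordinates} with $z=1$ and the origin at $p_4$. There are weights $w_1,w_2,w_3>0>w_4$ such that the functional $E(h)=\sum_{i=1}^4w_ih(p_i)$ vanishes on all affine functions $h(x,y)$.

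\smallskip
\emph{The deformation.} The equalities $E(A)=E(B)=0$ read
\[
aE(xy)+E(y^2)=0,\qquad bE(xy)+E(x^2)=0.
\]
Only the positive weights contribute to these sums, and $p_1,\dots,p_4$ are not collinear. Hence $E(xy)\ne0$, and the Cauchy--Schwarz inequality gives
\[
ab=\frac{E(x^2)E(y^2)}{E(xy)^2}>1.
\]
Put $y_5=-a'/a$ and $x_6=-b'/b$. The conic $A=ax(y-y_5)+F(y,1)$ is irreducible, so $F(y_5,1)\ne0$, and therefore $y_i\ne y_5$ for $i\le4$. Similarly $x_i\ne x_6$. Keep $L_1,\dots,L_4$ fixed, and for $0\le t\le1$ let
\[
L_5(t)=\langle aP_\infty+tQ_\infty,\ Q_{y_5}\rangle,\qquad
L_6(t)=\langle P_{x_6},\ tP_\infty+bQ_\infty\rangle .
\]
Up to sign, the determinants of the pairs $(L_i,L_5(t))$, $(L_i,L_6(t))$ and $(L_5(t),L_6(t))$ are
\[
a(y_i-y_5),\qquad b(x_i-x_6),\qquad ab-t^2 .
\]
None of them vanishes, so this is a deformation. At $t=1$ we have $\cL$, by \eqref{lines}. At $t=0$ we have the join of the six lines $\langle P_{x_i},Q_{y_i}\rangle$, where $x_5=y_6=\infty$.

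\smallskip
\emph{The permutation.} The function $A/(y-y_5)$ vanishes at $p_1,\dots,p_4$ and differs from $F(y_5,1)/(y-y_5)$ by an affine function. Applying $E$, we see that $y_5$ is a zero of
\[
R(u)=\sum_{i=1}^4\frac{w_i}{y_i-u}.
\]
This rational function has four simple poles, and it vanishes to order at least three at infinity because $E(1)=E(y)=0$. So $y_5$ is its only finite zero.

Since $p_4$ is inside the triangle, two of $y_1,y_2,y_3$ lie on one side of $y_4$ and the third lies on the other side. The first two are consecutive poles of $R$ with residues of the same sign, so the zero $y_5$ lies between them. Thus $y_1,y_2,y_3$ alternate with $y_4,y_5,y_6$ on the circle $\R\cup\{\infty\}$. In the same way $x_1,x_2,x_3$ alternate with $x_4,x_5,x_6$.

On each transversal, number the six points consecutively, starting from the fourth line and going in the direction in which the fifth line precedes the sixth. These three lines then get the numbers $1,3,5$ on both transversals.
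\end{proof}

\subsection{Completion of the proof of Theorem~\ref{main}}
If $\cL$ is icosahedral, then $\Gamma_\cL$ has no edges by Lemma~\ref{components}, and Proposition~\ref{M} gives (4).

Otherwise $\Gamma_\cP$ has an edge. By Proposition~\ref{tojoin} and Lemma~\ref{three}, $\cL$ is coarsely equivalent to $J(123456)$, $J(123654)$ or $J(214365)$, according as $\Gamma_\cL$ has $1$, $2$ or $3$ components. By Lemma~\ref{components}, these are the hexagonal, bipartite and tripartite cases. In the bipartite case no mirror partner is needed, by the last statement of Lemma~\ref{three}.\qed

\section{Concluding remarks}

\subsection{Homogeneity}
The proof in \cite{FZ} begins with the fact that all five-line subsets of a Schl\"afli six are coarsely equivalent. By \cite[\S4.1]{FZ}, this property amounts to the regularity of $\Gamma_\cL$. Here it appears as a consequence: we found $\Gamma_\cL$ to be the complete graph, two triangles, three disjoint edges, or six isolated vertices.

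\subsection{Common transversals}
The six lines of a Schl\"afli six have no common transversal. Proposition~\ref{tojoin} shows that, except in the icosahedral case, they acquire two after only two of the lines are moved. In the icosahedral case no deformation produces even one. Indeed, in the notation of Proposition~\ref{M}, the lines meeting a given transversal of $L_\infty$ form an affine hyperplane in $\Mat$, whereas the five matrices $X_i$ always remain affinely independent.

\end{document}
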